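\documentclass[12pt]{article}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof*}{\emph{Proof of the claim:}}{\hfill$\Diamond$\medskip}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\case}[1]{\medskip\noindent{\bf #1}}

\title{The circular chromatic number of signed planar graphs is bounded away from six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A circular $r$-coloring of a signed graph places the vertices on a circle of circumference $r$, keeping each vertex at distance at least $1$ from its positive neighbors and from the antipodes of its negative neighbors. Naserasr, Wang and Zhu showed that the supremum of the circular chromatic numbers of signed planar simple graphs lies between $\frac{14}{3}$ and $6$. The lower bound has since been raised to $5$, and it is known that no single graph attains $6$.

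We prove that the supremum is smaller than $6$: there is an integer $q$ such that every signed planar simple graph is circular $(6-\frac2q)$-colorable. The same holds for signed $K_5$-minor-free simple graphs. The proof uses electrical networks and a compactness argument, and gives no numerical value for $q$.
\end{abstract}

\section{Introduction}

A \emph{signed graph} $(G,\sigma)$ is a graph $G$ in which each edge $e$ carries a sign $\sigma(e)\in\{+,-\}$. The following notion is due to Naserasr, Wang and Zhu \cite{NWZ}, whose sign convention we follow.

\begin{definition}
For a real $r\ge2$, a \emph{circular $r$-coloring} of $(G,\sigma)$ maps $V(G)$ to $\mathbb R/r\mathbb Z$ so that the ends of a positive edge are at distance at least $1$ and the ends of a negative edge are at distance at most $\frac r2-1$. The infimum of such $r$ is the \emph{circular chromatic number} $\chi_c(G,\sigma)$.
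\end{definition}

For even $p$, a \emph{$(p,q)$-coloring} is a map $\phi:V(G)\to\mathbb Z_p$ such that $\phi/q$ is a circular $\frac pq$-coloring. Let $\chi_c(\mathcal{SP})$ be the supremum of $\chi_c$ over all signed planar simple graphs.

M\'a\v{c}ajov\'a, Raspaud and \v{S}koviera \cite{MRS} conjectured, in other terms, that $\chi_c(\mathcal{SP})=4$, and Kardo\v{s} and Narboni \cite{KN} found a counterexample. It was shown in \cite{NWZ} that $\frac{14}3\le\chi_c(\mathcal{SP})\le6$, the upper bound coming from $5$-degeneracy, and the problem of improving either bound was posed there. Wang and Zhou \cite{WZ} raised the lower bound to $5$. Naserasr \cite{N}, building on work of Jafari \cite{J}, proved that each signed planar simple graph has $\chi_c<6$. His estimate tends to $6$ with the number of vertices, so the known range remained $5\le\chi_c(\mathcal{SP})\le6$. We improve the upper bound.

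\begin{theorem}\label{thm:main}
There is an integer $q_0$ such that, for all $q\ge q_0$, every signed planar simple graph is $(6q-2,q)$-colorable. Hence
\[\chi_c(\mathcal{SP})\le 6-\frac{2}{q_0}<6.\]
\end{theorem}

Our starting point is the method of \cite{J,N}, attributed in \cite{N} to Alon, Buci\'c and Davies. For suitable resistances, a flow of least energy in the dual graph, with boundary prescribed modulo $2$, is bounded by $\frac23$ and so gives a circular $6$-coloring. The bound can be lowered on some edges at the price of raising it on others. We show that the price can be paid at edges, called traps, where an overloaded flow can always be repaired locally. This handles all $4$-connected triangulations with a precolored outer triangle, apart from two explicit families. These families, and the separating triangles, are handled by the choice of $\mathbb Z_{6q-2}$ as the set of colors.

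\section{Equivalent definitions}

Let $(G,\sigma)$ be a signed plane triangulation with at least four vertices and outer triangle $uvw$. The other vertices are \emph{free}, and $E$ is the set of edges not on $uvw$. An \emph{assignment} is a real function $f$ on the arcs of $E$ with $f(yx)=-f(xy)$. The \emph{flux} $f(W)$ of a walk $W$ is the sum of $f$ along $W$. We rescale the color circle to $\mathbb R/2\mathbb Z$ and fix colors $\psi(u),\psi(v),\psi(w)$.

\begin{definition}
An assignment $f$ is a \emph{state} if $\psi$ extends to $V(G)$ so that, modulo $2$, $f(xy)\equiv\psi(y)-\psi(x)+1$ on positive edges and $f(xy)\equiv\psi(y)-\psi(x)$ on negative edges.
\end{definition}

Thus $\psi$ extends to a circular $r$-coloring of $(V(G),E,\sigma)$ if and only if some state has $|f|\le1-\frac2r$.

Let $H$ be the graph whose vertices are the inner faces of $G$ and whose edge set is $E$. It is the dual of $G/uvw$. The \emph{charge} of an inner face is the counterclockwise sum of $f$ over its edges in $E$. If $f$ is viewed as a flow in $H$, the charge is its divergence. The three inner faces with an edge on $uvw$ are \emph{terminal}, and their free vertices are the \emph{corners}. Every other inner face is \emph{odd} or \emph{even}, according to its number of positive edges.

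In a state, odd and even faces have odd and even integer charges, respectively, and the terminal charges are determined modulo $2$ by the outer colors. Conversely, every assignment with such charges is a state. Indeed, an assignment with even charges is the sum of an even integer assignment and the gradient of a function vanishing on $u,v,w$.

\begin{definition}
A \emph{piece} is a signed $4$-connected plane triangulation with colored outer vertices. It is \emph{exceptional} if
\begin{itemize}
\item[(E1)] it has no odd face, or
\item[(E2)] it is an octahedron, the face spanned by the corners is odd, and each terminal charge is at distance less than $\frac1{10}$ from an odd integer.
\end{itemize}
\end{definition}

We use the following facts without comment. In a piece, every triangle bounds a face, the neighbors of a vertex induce a cycle, and two vertices with three common neighbors are not adjacent.

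\section{Some basic properties}

A piece with at least nine vertices is \emph{reducible} if it contains one of the following:
\begin{itemize}
\item[(R1)] an edge between two even faces which lies in no induced $4$-cycle;
\item[(R2)] a path $a_0\dots a_5$ of common neighbors of two vertices $x,y$ such that the ten faces $xa_ia_{i+1}$ and $ya_ia_{i+1}$ are odd.
\end{itemize}

\begin{lemma}\label{lem:reduce}
For every reducible piece which is not exceptional, there is a smaller piece which is not exceptional and whose states lift to states of the original with the same maximum of $|f|$.
\end{lemma}
\begin{proof}
In (R1), make the edge negative by switching at a free end, contract it, and merge the two pairs of parallel edges, which have equal signs. No separating triangle is created. A state lifts with value $0$ on the contracted edge. In (R2), delete $a_2,a_3$ and add an edge $a_1a_4$ whose sign makes both new faces odd. The only common neighbors of $a_1$ and $a_4$ are $x$ and $y$, so the result is a piece. A state lifts along $a_3\mapsto a_1$, $a_2\mapsto a_4$. In both cases an odd face and at least seven vertices remain.
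\end{proof}

\begin{lemma}\label{lem:spoke}
Let $x$ be a vertex of a piece other than an octahedron. Then some edge at $x$, or some edge joining two neighbors of $x$ of degree $4$, lies in no induced $4$-cycle.
\end{lemma}
\begin{proof}
Assume each edge $xy$ lies in an induced cycle $xyzy'$, and call $z$ a partner of $y$. Let $C$ be the cycle of neighbors of $x$. A gap of a vertex $z\notin N[x]$ is a subpath of $C$ of length at least $2$ whose ends, and no other vertices, are adjacent to $z$. If there is no gap, any partner is adjacent to all of $C$. Otherwise take a shortest gap $P$ and a partner $z$ of an interior vertex of $P$. By planarity the neighbors of $z$ on $C$ lie on $P$. By minimality they form a subpath, which has at least three vertices. An interior vertex of this subpath has degree $4$, so $z$ is its only possible partner. Hence the subpath has at least four vertices.

In both cases $z$ is adjacent to consecutive vertices $y_0,y_1,y_2,y_3$ of $C$. Then $y_1,y_2$ have degree $4$. An induced $4$-cycle through $y_1y_2$ could only be $y_0y_1y_2y_3$, which would make the piece an octahedron.
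\end{proof}

We next recall some facts on electrical networks; see \cite[Chapters 2, 4 and 9]{LP}. Given $\lambda\in\mathbb R^E$, give each edge $e$ of $H$ the resistance $R_e=\exp\lambda_e$. The \emph{energy} of $f$ is $\sum_eR_ef(e)^2$. For an arc $e$, let $\chi_e$ be the assignment with value $1$ on $e$ and $0$ on the other edges. The \emph{current} $J_e$ is the assignment of least energy with the same charges as $\chi_e$. Then $R_gJ_e(g)=R_eJ_g(e)$.

Let $T$ be a random spanning tree of $G/uvw$, chosen with probability proportional to $\prod_{e\in T}R_e$. Then $p_e:=J_e(e)=\Prob(e\notin T)$. The \emph{coupling} of distinct edges $e,g$ is $\kappa_{eg}=J_e(g)J_g(e)\ge0$. By the transfer current theorem,
\begin{equation}\label{eq:derivative}
\frac{\partial p_e}{\partial\lambda_g}=\kappa_{eg},\qquad -\frac{\partial p_e}{\partial\lambda_e}=\sum_{g\ne e}\kappa_{eg}\le1 .
\end{equation}
If $x$ is free, then $\sum_lJ_l=0$, where $l$ ranges over the arcs leaving $x$. For two such arcs $j=xy$ and $l=xz$,
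\begin{equation}\label{eq:hit}
c(j,l):=-J_j(l)=(1-p_j)\,\Prob_z(\text{the walk visits $y$ before $x$}),
\end{equation}
where the random walk is on $G/uvw$ with conductances $R_e$.

A \emph{ground state} is a state $f$ of least energy. It is orthogonal, for the energy inner product, to all assignments with zero charges. Comparing it with the state $f-2\sum z_eJ_e$ gives
\begin{equation}\label{eq:ground}
\sum_ez_eR_ef(e)\le\sum_{e,g}z_ez_gR_gJ_e(g)\qquad\text{for all integers }z_e .
\end{equation}
In particular $|f(e)|\le p_e$, which is the estimate used in \cite{J,N}. It also follows from \eqref{eq:ground} that $\sum_lR_lf(l)=0$ at each free vertex.

\section{Traps}

A \emph{repair} of a state $f$ at an edge $e$ is an assignment $h$ of finite support, with even integer charges, such that $|f+h|<\frac23$ on $e$ and on the support of $h$. It has \emph{margin} $\eta$ if $|f+h|\le\frac23-\eta$ there. Distances in $\mathbb R^E$ are taken in the maximum norm.

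\begin{definition}\label{def:trap}
An edge $e$ is an \emph{$n$-trap} for $\lambda$ if there are a set $S\ni e$ of at most $n$ edges and a tree with vertex set $S$ such that, for every $\lambda'$ within $\frac1n$ of $\lambda$,
\begin{itemize}
\item[(a)] members of $S$ adjacent in the tree have coupling at least $\frac1n$;
\item[(b)] every ground state has a repair at $e$ with support in $S$ and margin $\frac1n$.
\end{itemize}
\end{definition}

Fix $n$, and let $\delta=(2n)^{-2n-1}$ and $\epsilon=\epsilon_n=\delta/n$. Let $d_e(\lambda)$ be the distance from $\lambda$ to the set of vectors for which $e$ is an $n$-trap. The function $a_e(\lambda)=\max\{0,1-2nd_e(\lambda)\}$ is continuous.

\begin{lemma}\label{lem:barrier}
If $p_e(\lambda)\le\frac23-\epsilon+\delta a_e(\lambda)$ for all $e$, then the piece has a state with $|f|\le\frac23-\epsilon$.
\end{lemma}
\begin{proof}
Each $e$ with $a_e>0$ is an $n$-trap, with some set $S_e$, for a vector within $\frac1{2n}$ of $\lambda$. Let $\Theta$ be a maximal family of such edges whose sets $S_e$ are disjoint. Join two members of $E$ if their coupling is at least $\frac1n$ for all vectors within $\frac1{2n}$ of $\lambda$, and let $D(e)$ be the distance from $e$ to $\Theta$ in the resulting graph. Put $\theta_e=(2n)^{-D(e)-1}$, with $\theta_e=0$ if $D(e)=\infty$. If $a_e>0$, then $D(e)\le2n$ by maximality, so $\theta_e\ge\delta$.

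For $e\notin\Theta$ and $0\le s\le1$, \eqref{eq:derivative} gives
\[\frac{d}{ds}\,p_e(\lambda-s\theta)=\sum_{g\ne e}\kappa_{eg}(\theta_e-\theta_g)\le\theta_e-\frac1n\cdot2n\theta_e=-\theta_e .\]
So a ground state for $\lambda-\theta$ has $|f|\le\frac23-\epsilon$ outside $\Theta$. Add to it the repairs at the edges of $\Theta$, which lie in disjoint sets.
\end{proof}

For $A\subseteq E$, let $b(A)$ be the number of faces having an edge in $A$ and an edge in $E\setminus A$.

\begin{lemma}\label{lem:random}
Assume a piece has no state with $|f|\le\frac23-\epsilon$. Then there are a vector $\lambda$ and a random set $A$ of the form $\{e:\lambda_e\ge s\}$ such that the distribution $\pi(e)=\Prob(e\in A)/\Ex|A|$ satisfies the following, with absolute implied constants.
\begin{itemize}
\item[(i)] $\Ex\,b(A)=O(\epsilon)\,\Ex|A|$.
\item[(ii)] $\sum_e\pi(e)|p_e-\frac23|=O(\epsilon)$, and the set of $n$-traps has measure $O(\frac1n)$.
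\item[(iii)] For $L>0$, the set of edges $e$ sharing a face with an edge $g$ such that $|\lambda_e-\lambda_g|\ge L$ has measure $O(\frac1L+\epsilon)$.
\end{itemize}
\end{lemma}
\begin{proof}
For any $\lambda$, let $A_s=\{e:\lambda_e\ge s\}$. With $\rk$ the rank in $G/uvw$, put
\[\alpha(s)=\rk A_s-\tfrac13|A_s|,\qquad\beta(s)=\rk A_s-\Ex|T\cap A_s|\ge0 .\]
Then $\alpha(s)-\beta(s)=\sum_{e\in A_s}(\frac23-p_e)$. We first show that
\begin{equation}\label{eq:levels}
\alpha(s)\ge\frac{b(A_s)}{12},\qquad\int_s^\infty\beta\le2\sum_e\min\{1,\exp(\lambda_e-s)\}.
\end{equation}

By duality, $\alpha(s)=\rk_H(E\setminus A_s)-\frac23|E\setminus A_s|$. A component of $H-A_s$ with $k\ge2$ vertices and $m$ edges contributes $(d-3)/3$, where $d=3k-2m$, and it contains at most $d$ of the faces counted by $b(A_s)$. If $A_s\ne\emptyset$, then $d\ge4$, since there is no separating triangle. This gives the first inequality.

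For the second, let $\eta_e=\max\{0,\lambda_e-s\}$, and choose greedily a forest $F\subseteq A_s$ containing a basis of each $A_{s'}$ with $s'\ge s$. The integral equals $\eta(F)-\Ex\,\eta(T)$. Let $Q$ be the distribution of the spanning tree for the weights $\min\{1,\exp(\lambda_e-s)\}$. The function $t\mapsto\log\Ex_Q\exp(t\eta(T))$ is convex, so
\[\Ex\,\eta(T)\ge\log\Ex_Q\exp\eta(T)\ge\eta(F)+\log Q(F\subseteq T).\]
Grow each component of $F$ one vertex at a time. Given that the earlier edges are in $T$, the edge reaching a new vertex $x$ is in $T$ with $Q$-probability at least $1/d(x)$, where $d(x)$ is the weighted degree. So $-\log Q(F\subseteq T)\le\sum_xd(x)$, and \eqref{eq:levels} follows.

Now let $U$ be large in terms of $n$ and $|E|$. Apply Brouwer's theorem on $[0,U]^E$ to the map which adds $p_e-\frac23+\epsilon-\delta a_e$ to $\lambda_e$ and truncates to $[0,U]$. At a fixed point $\lambda$,
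\begin{equation}\label{eq:fixed}
\tfrac23-p_e\le\epsilon-\delta a_e\qquad\text{whenever }\lambda_e>0,
\end{equation}
and the reverse inequality holds whenever $\lambda_e<U$. By Lemma~\ref{lem:barrier}, $\max\lambda=U$.

Let $\xi$ be exponentially distributed with mean $2$. Write $\bar\alpha(t)=\Ex\,\alpha(t-\xi)$, and define $\bar\beta$ likewise. Let $t\le U$ be largest with $\bar\alpha(t)\ge2\bar\beta(t)$. It exists, since both sides vanish for $t\le\min\lambda$. Take $A=A_{t-\xi}$. Then $\Prob(e\in A)=\varphi(\lambda_e)$, where $\varphi(s)=\min\{1,\exp\frac{s-t}2\}$, and $V:=\Ex|A|\ge1$.

The edges with $\lambda_e=0$ have measure at most $\epsilon$. Indeed, if there is one, some open subinterval of $[0,U]$ of length $U/|E|$ contains no $\lambda_e$. On it, \eqref{eq:levels} gives $\alpha\ge\frac1{12}$ and $\beta\le2|E|^2/U$. So $t$ is at least its midpoint, and $\varphi(0)\to0$ as $U\to\infty$.

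The $\pi$-mean of $\frac23-p_e$ is $(\bar\alpha(t)-\bar\beta(t))/V\ge\bar\alpha(t)/(2V)\ge0$. Comparing with \eqref{eq:fixed} gives (ii) and $\bar\alpha(t)\le4\epsilon V$. Then (i) follows from \eqref{eq:levels}.

Averaging the second inequality of \eqref{eq:levels} over $s=t-\xi$ gives $\int_t^\infty\bar\beta\le4V$. Beyond $U$, both $\bar\alpha(s)$ and $\bar\beta(s)$ are constant multiples of $\exp(-s/2)$. So if $t<U$, then $\bar\alpha<2\bar\beta$ on $(t,\infty)$, and if $t=U$, then $\int_t^\infty\bar\alpha=2\bar\alpha(t)$. In either case $\int\alpha\varphi=\int_t^\infty\bar\alpha\le8V$. Let $s_1$ and $s_2$ denote the least and greatest values of $\lambda$ on a face. Summing over faces,
\[\sum(\varphi(s_2)-\varphi(s_1))=\Ex\,b(A)=O(\epsilon V),\qquad\sum(s_2-s_1)\varphi(s_1)\le12\int\alpha\varphi=O(V).\]
These two estimates give (iii).
\end{proof}

\section{Circular chromatic number of signed planar graphs}

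The main step towards Theorem~\ref{thm:main} is the following lemma. Its proof occupies Sections~\ref{sec:limit} and~\ref{sec:repair}.

\begin{lemma}\label{lem:key}
There is $\gamma>0$ such that every piece which is not exceptional has a state with $|f|\le\frac23-\gamma$.
\end{lemma}

We may assume $\gamma\le\frac16$. Let $q$ be any integer with $N:=3q-1\ge12/\gamma$. A triangle colored from $\mathbb Z_{2N}$ is \emph{flat} if its three colors are congruent modulo $N$.

\begin{theorem}\label{thm:extend}
Let the outer triangle of a signed plane triangulation be colored from $\mathbb Z_{2N}$ so that it is not flat. Then this coloring extends to one which has no flat triangle and satisfies the conditions of a $(2N,q)$-coloring on all inner edges.
\end{theorem}
\begin{proof}
If there is a separating triangle, we color its exterior and then its interior by induction. So assume there is none, and that there is a free vertex.

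If the graph is $K_4$, each outer vertex forbids an interval of $2q-1$ colors at the free vertex, and $3(2q-1)<2N$. If two outer colors are congruent modulo $N$, we must also avoid their class. The two intervals are then either equal, leaving at least $2q$ colors, or antipodal, in which case they already cover that class.

Otherwise we divide the colors by $N$ and obtain a piece. If it is not of type (E2), we claim it has a state with $|f|\le\frac23-\gamma$, except possibly on the two edges of one terminal face of non-integral charge, where $|f|\le\frac{2q-1}N$.

By Lemma~\ref{lem:key}, only (E1) needs an argument. Choose terminal charges $d_1,d_2,d_3\in\frac1N\mathbb Z$ in their classes modulo $2$, with sum $0$ and with $\sum d_i^2$ least. They differ by at most $2$. So $N|d_i|\le\lfloor4N/3\rfloor=4q-2$, and at most one $|d_i|$ exceeds $1$. Give the edges of that face, if any, capacity $\frac{2q-1}N$, and all other edges capacity $\frac12$. Every cut of $H$ has demand at most $\max|d_i|$, and has at least three edges unless it isolates a terminal face. The max-flow min-cut theorem gives the state.

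Round the corresponding coloring $\psi$ down to multiples of $\frac1N$. This changes $f$ by less than $\frac1N$ and preserves bounds which are multiples of $\frac1N$. Keep the outer vertices and the corner of the special terminal face fixed. Add one of $0,\frac1N,\dots,\frac9N$ to each other vertex, so that it differs modulo $1$ from all its neighbors. This can be done greedily, as the graph is $5$-degenerate and at most four vertices are fixed. No triangle is now flat, and $\frac23-\gamma+\frac{11}N\le\frac{2q-1}N$. So $N\psi$ is as required.

Finally consider (E2). Switch so that the inner triangle has three positive edges. The outer colors are congruent modulo $N$ to integers $x\ge y\ge z$ with $0<x-z<N/10$. A corner whose outer neighbors correspond to $s$ and $t$, in a suitable order, may use the \emph{low} colors $[s+q,t+2q-1]$ and the \emph{high} colors $N+[t+q,s+2q-1]$. Both sets are nonempty and avoid the classes of $x,y,z$. Every low color is at distance at least $q$ from every high color. Adding $N$ to $x,y,z$ if needed, assume the corner of $x,z$ has low colors $[z+q,x+2q-1]$. If $y>z$, color it $z+q$ and give the corner of $x,y$ its largest low color. If $y=z$, color it $x+2q-1$ and give the corner of $y,z$ the color $z+q$. The remaining corner takes a high color.
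\end{proof}

Theorem~\ref{thm:main} follows by extending the graph to a triangulation and coloring the outer triangle greedily so that it is not flat.

\begin{corollary}
For $q\ge q_0$, every signed $K_5$-minor-free simple graph is $(6q-2,q)$-colorable.
\end{corollary}
\begin{proof}
By Wagner's theorem \cite{W}, the graph is contained in one built by successively pasting plane triangulations and copies of the Wagner graph along edges and triangles. Color the summands in order, keeping all triangles non-flat. For a triangulation, extend a precolored edge to a triangle if needed, and apply Theorem~\ref{thm:extend} on both sides of the precolored triangle. The Wagner graph is cubic and triangle-free, so it can be colored greedily.
\end{proof}

\section{Proof of Lemma \ref{lem:key}}\label{sec:limit}

Assume the lemma is false. For each $n$, take a piece $G_n$ which is not exceptional and has no state with $|f|\le\frac23-\epsilon_n$. By Lemma~\ref{lem:reduce}, we may assume it is not reducible. Let $\lambda_n$, $A$ and $\pi$ be given by Lemma~\ref{lem:random}, and let $o_n$ be an edge with distribution $\pi$. By (i), the sum of $|\pi(e)-\pi(g)|$ over pairs of edges sharing a face is $O(\epsilon_n)$. Hence, for every $k$ and every set $Z$ of edges, with distances taken in $H$,
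\begin{equation}\label{eq:transport}
\Prob(o_n\text{ is within distance $k$ of }Z)=O_k(\pi(Z)+\epsilon_n).
\end{equation}

We pass to a local limit in the sense of \cite{BS}. Consider the ball of radius $k$ about $o_n$ in $H$, with its rotation system, its parities, and the values $p_e$ and $\lambda_e-\lambda_{o_n}$. By (iii) and \eqref{eq:transport}, its distributions form a tight family for each $k$. By passing to a subsequence and using Skorokhod's representation, we may assume that all these balls converge almost surely. We write $G,H,\lambda,o$ for the limit. By (ii) and \eqref{eq:transport}, every $p_e$ tends to $\frac23$. We may also assume that one of the following holds.

\emph{The finite case.} All $G_n$ are the same signed graph and the outer colors converge. Then $G$ is a piece. It is not exceptional, since (E2) is an open condition.

\emph{The infinite case.} The orders of the $G_n$ tend to infinity. Then $\max\pi\to0$, because $\max\pi-\min\pi=O(\epsilon_n)$. So $\Ex|A|\to\infty$, and $H$ is an infinite cubic graph without terminal faces. The vertices of $G$ are the facial walks of $H$, and we call those of finite degree \emph{free}. Every triangle of $G$ is still a face.

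\begin{lemma}\label{lem:typical}
In the infinite case, almost surely,
\begin{itemize}
\item[(a)] $G$ has at most two vertices of infinite degree, and they are not adjacent;
\item[(b)] every bounded harmonic function on the network $H$ is constant.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Fix $k$ and $D$. Split each vertex of $G_n$ of degree at least $D$ into \emph{large} vertices of degree between $D$ and $2D$, each receiving consecutive edges. The number $m$ of large vertices meeting $A$ is $O(|A|/D+b(A)+1)$. By planarity, at most $3m$ edges of $A$ join two large vertices. Consider also disjoint balls of radius $k$ in $H$, with all edges in $A$, each meeting three large vertices. They form a planar bipartite graph with the large vertices, so there are at most $2m$ of them. Average over $A$ and use \eqref{eq:transport}. The ball of radius $k$ about $o_n$ meets three large vertices, or contains an edge joining two, with probability $O_k(1/D)+o(1)$. Let $n$ and then $D$ tend to infinity.

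(b) We combine the entropy method for harmonic functions (see \cite{BDKY}) with the identity behind resistance curvature \cite{DL}. Let $K$ be a set of at most $M$ inner faces of $G_n$, and let $\Delta$ be the positive semidefinite Laplacian of the dual network. For a face $F$, let $\omega_F$ be the distribution of the first face outside $K$ visited by the random walk from $F$. Let $h(F)\le\log(3M)$ be its entropy, and let $\rho(F)$ be the effective resistance from $F$ to the complement of $K$. Both $h$ and $\rho$ vanish outside $K$.

For an edge $e=FF'$ meeting $K$, let $p_e^K$ be the value of $p_e$ after the complement of $K$ is identified to a point. By Rayleigh monotonicity, the triangle inequality and Foster's theorem,
\[p_e^K\le p_e,\qquad p_e^K\le\frac{\rho(F)+\rho(F')}{R_e},\qquad\sum_ep_e^K=|K|.\]
If $\mathcal G$ is the Green function of $K$, then $\rho(F)=\mathcal G(F,F)$ and $R_ep^K_e=\rho(F)+\rho(F')-2\mathcal G(F,F')$. For $F\in K$ this gives $\Delta\rho(F)=2-\sum_{e\ni F}p_e^K$. Also, $\omega_F$ is the weighted mean of the $\omega_{F'}$, so Pinsker's inequality gives
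\[\Delta h(F)=\sum_{e=FF'}\frac{\mathrm{KL}(\omega_{F'}\|\omega_F)}{R_e}\ge\sum_{e=FF'}\frac{2\,\mathrm{TV}(\omega_F,\omega_{F'})^2}{R_e}.\]
Let $\tau_M(e)$ be the largest difference across $e$ of a $[0,1]$-valued function which is harmonic within distance $M$ of $e$. If $e$ lies inside $K$, then $\tau_M(e)\le\mathrm{TV}(\omega_F,\omega_{F'})$. Therefore
\[2\sum_{e\subseteq K}p_e^K\tau_M(e)^2\le\sum_K\rho\,\Delta h=\sum_Kh\,\Delta\rho\le\log(3M)\sum_{F\in K}\Bigl|2-\sum_{e\ni F}p_e^K\Bigr| .\]
Moreover $\sum_e|p_e^K-\frac23|\le2\sum_e|p_e-\frac23|+\frac13|\partial K|$, where the sums are over the edges meeting $K$ and $\partial K$ is the edge boundary.

By Lipton and Tarjan \cite{LT}, the vertices of a subcubic planar graph of order $m$ can be divided into sets of size at most $M$, with $O(m/\sqrt M)$ edges between them. Apply this to the faces having an edge in $A$, and sum the last two inequalities over the parts $K$. We get
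\[\sum_{e\in A}\tau_M(e)^2=O(\log M)\Bigl(\frac{|A|}{\sqrt M}+b(A)+1+\sum_{e\in A}|p_e-\tfrac23|\Bigr).\]
Thus $\limsup_n\Ex\,\tau_M(o_n)^2=O(\log M/\sqrt M)$. By \eqref{eq:transport}, almost surely $\inf_M\tau_M(e)=0$ for every edge of the limit.
\end{proof}

From now on we fix a limit with these properties.

\begin{lemma}\label{lem:paths}
For any $\lambda_n'$ within $\frac1n$ of $\lambda_n$, the currents converge pointwise to limits $J_e$ which do not depend on $\lambda_n'$. Each $J_e$ is an average of finite paths of $H$ joining the ends of $e$ and directed along $J_e$. Moreover $J_e(e)=\frac23$, and $c(j,l)>0$ for all distinct arcs $j,l$ leaving a free vertex.
\end{lemma}
\begin{proof}
This is clear in the finite case. In the infinite case, let $s$ and $t$ be the source and sink of $J_e$. The potential of $J_e$ lies between its values at $s$ and $t$. So all subsequential limits $\varphi$ are bounded solutions of the same equation, and by Lemma~\ref{lem:typical}(b) they differ by constants. This gives convergence. By Fatou's lemma, the energy of $J_e$ is at most $\varphi(s)-\varphi(t)$.

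A \emph{forward path} leaves each vertex of $H$ along an outgoing edge chosen with probability proportional to $J_e$, and stops at $t$. \emph{Backward paths} are defined symmetrically. The mean of such a path is dominated by a multiple of $J_e$, and the mean $\theta$ of the forward path from $s$ is dominated by $J_e$. By reversing paths, $\theta(g)/J_e(g)$ is the probability that the backward path from the tail of $g$ reaches $s$. We show that the forward path from $s$ is almost surely finite, or equivalently, that the backward path from $t$ is.

If a forward or backward path from $x$ is infinite with positive probability, then the infinite paths give a unit flow of finite energy from $x$ to infinity. So we may assume that $H$ is transient. By Lemma~\ref{lem:typical}(b), we may take $\varphi=\mathcal G(s,\cdot)-\mathcal G(t,\cdot)$, where $\mathcal G$ is the Green function of $H$. This is a limit in energy of finitely supported functions, so the mean drop of $\varphi$ along any such flow is $\varphi(x)$. Hence forward paths from $\{\varphi\le0\}$ and backward paths from $\{\varphi\ge0\}$ are almost surely finite.

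Subdivide edges so that $\varphi$ changes sign only at vertices. By Lemma~\ref{lem:typical}(b), the random walk cannot have positive probability both of staying in $\{\varphi>0\}$ and of staying in $\{\varphi<0\}$. By symmetry, assume that from every start it leaves $X=\{\varphi>0\}$ almost surely. We may assume $s\in X$. On $X$, $\varphi$ is then the Green function from $s$ of the walk killed on leaving $X$, so the total current leaving $X$ is $1$. Backward paths from $X$ reach $s$, so $\theta$ carries all of this current. Thus the forward path from $s$ leaves $X$, and is finite. Its total drop $\varphi(s)-\varphi(t)$ is at least the energy of $J_e$, which forces $\theta=J_e$.

By \eqref{eq:hit}, $c(j,l)\ge c(j,k)c(k,l)$, and $c(j,l)>0$ if the heads of $j$ and $l$ are adjacent and that of $l$ is free. Also $c(j,l)>0$ if and only if $c(l,j)>0$. The last assertion now follows from Lemma~\ref{lem:typical}(a).
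\end{proof}

A \emph{ground state} of the limit is an assignment with the prescribed charges modulo $2$ which satisfies \eqref{eq:ground} for all finitely supported $z$. The next lemma is proved in Section~\ref{sec:repair}.

\begin{lemma}\label{lem:repair}
Every ground state of the limit has a repair at every edge.
\end{lemma}

The free vertices of $G$ induce a connected graph and meet every edge. So there are finite sets $S^k\ni o$, increasing to $E$, each consisting of the edges meeting a connected set of free vertices. By Lemma~\ref{lem:paths}, if $k_n\to\infty$ slowly enough, then $S^{k_n}$ has at most $n$ edges and satisfies Definition~\ref{def:trap}(a) in $G_n$.

Suppose $o_n$ is not an $n$-trap for infinitely many $n$. For each of them, Definition~\ref{def:trap}(b) fails for some $\lambda'_n$ and some ground state $f_n$. A subsequence of the $f_n$ converges pointwise to a ground state $f$ of the limit. A repair of $f$ at $o$ is then a repair of $f_n$ at $o_n$ for large $n$, with support in $S^{k_n}$ and margin $\frac1n$. This is a contradiction. So, almost surely, $o_n$ is an $n$-trap for all large $n$. This contradicts Lemma~\ref{lem:random}(ii) and proves Lemma~\ref{lem:key}.

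\section{Proof of Lemma \ref{lem:repair}}\label{sec:repair}

Ground states of the limit satisfy $|f|\le\frac23$. Following \cite{NWZ}, call an arc $e$ \emph{tight} if $f(e)=\frac23$. \emph{Flipping} a tight arc $e$ replaces $f$ by $f-2J_e$. By \eqref{eq:ground}, applied with $z_e$ increased by $1$, the result is a ground state. In it the reverse of $e$ is tight. Since $c(j,l)>0$, it follows that
\begin{equation}\label{eq:unique}
\text{at most one tight arc leaves a free vertex, and at most one enters it.}
\end{equation}
Call $(f,e)$ \emph{stuck} if $f$ is a ground state, $e$ is tight, and $f$ has no repair at $e$. If $|f(e)|<\frac23$, then $h=0$ is a repair. So assume, for a contradiction, that a stuck pair exists.

\begin{claim}\label{cl:closed}
Let $(f,e)$ be stuck. Then $f-2J_e$ and the reverse of $e$ form a stuck pair. If $e$ enters (leaves) a free vertex, then $(f,e')$ is stuck for some arc $e'$ leaving (entering) that vertex.
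\end{claim}
\begin{proof*}
Suppose $h$ repairs $f-2J_e$ at $e$. In the path decomposition of $J_e$, keep the paths of length at most $k$, multiply their weights by $1-\frac1k$, and put the remaining weight on $e$. The result $J$ has finite support and the charges of $\chi_e$. For $g\ne e$ we have $J(g)=t_gJ_e(g)$ with $0\le t_g<1$. For large $k$, $|f+h-2J|<\frac23$ on $e$ and on the support of $h$. On the rest of the support of $J$, its value lies strictly between those of $f$ and $f-2J_e$. So $h-2J$ repairs $f$, a contradiction.

Now let $e$ enter a free vertex $x$. Suppose that no tight arc leaves $x$, and put $h=0$, or that $h$ is a repair at the tight arc leaving $x$. Then $f+h<\frac23$ on all arcs leaving $x$. Adding a small positive constant to $h$ on these arcs gives a repair at $e$, a contradiction. The other direction is symmetric.
\end{proof*}

Start from a stuck pair whose arc leaves a free vertex $x$. Flip this arc, then flip the tight arc now leaving $x$, and so on. Just after an arc $l$ is flipped its value is $-\frac23$, and flipping another arc $j$ raises it by $2c(j,l)$. These positive numbers sum to $\frac43$. So every arc leaving $x$ is flipped once before any is repeated, and we are then back at the initial state. We call this cyclic sequence a \emph{round} at $x$. For distinct arcs leaving $x$, put $[j,k,l]=1$ if they are flipped in this cyclic order, and $[j,k,l]=-1$ otherwise.

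A stuck pair $(f,e)$ determines the \emph{mark} $g=f-J_e$ on the edge $e$, with $g(e)=0$. Its two \emph{states} are $f$ and $f-2J_e$. Each mark on an edge at a free vertex $x$ lies in exactly one round at $x$, and each round has one mark $g_j$ on each edge $j$ at $x$. In particular, all edges carry marks. Using $\sum_lJ_l=0$, and then evaluating at $k$, we obtain
\begin{equation}\label{eq:round}
g_k-g_j=\sum_{l\ne j,k}[j,k,l]J_l,\qquad g_j(k)=\sum_{l\ne j,k}[j,k,l]\,c(l,k).
\end{equation}

Call a face \emph{tight} if its charge is $\pm2$. Flipping an arc lowers the flux around each adjacent face, in the direction of that arc, by $2$. Together with \eqref{eq:unique}, this gives the following.
\begin{itemize}
\item[(F1)] A mark gives charge $0$ to an odd face containing its edge. An even face containing its edge is tight in one of its states. So the two edges of an even face at a free vertex are consecutive in every round.
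\item[(F2)] Let $l=tx$ and $m=ty$ lie on a face $F$, and consider a round at $t$ and a third arc $j$ leaving $t$. If $F$ is odd, then $g_j(txyt)=[j,l,m]$. If $F$ is even, then some state of the round has $f(txyt)=-2[j,l,m]$.
\item[(F3)] Let an even face be tight. Then each adjacent odd face has charge of the opposite sign. Flipping the edge shared with an adjacent even face makes that face tight with the same sign.
\end{itemize}

A \emph{patch} is a finite set $B$ of faces, connected in $H$, whose vertices are all free and which contains an odd face. Edges meeting $V(B)$ but not in $E(B)$ are \emph{external}, and we direct them away from the vertex of $B$ under consideration. Given a mark on an edge meeting $V(B)$, let $\Omega$ be the set of marks obtainable from it by rounds at vertices of $B$. A face disjoint from $V(B)$ has the same charge throughout $\Omega$. The set $\Omega$ is finite, since charges are bounded and a finite combination of currents is determined by its charges. Let $\av{j,k,l}$ be the average of $[j,k,l]$ over the rounds of $\Omega$ at the common vertex.

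\begin{claim}\label{cl:average}
The average $\mu$ of the marks of $\Omega$ on an edge $e\in E(B)$ does not depend on $e$. Moreover:
\begin{itemize}
\item[(a)] $\mu=0$ on $E(B)$, and every face with an edge in $E(B)$ has charge $0$ in $\mu$.
\item[(b)] $\av{j,k,l}=0$ whenever $j,k\in E(B)$.
\item[(c)] If $l$ is the only external edge at a vertex of $B$, then $\mu(l)=0$. If $l,m$ are the only two, then $\mu(l)$ and $-\mu(m)$ are positive multiples of $\av{j,l,m}$, for any $j\in E(B)$ at that vertex.
\end{itemize}
\end{claim}
\begin{proof*}
Let $\mu_e$ be the average of the marks on $e$. The rounds at a vertex of $B$ match the marks on its edges bijectively, so \eqref{eq:round} can be averaged.

Let $F=xyz\in B$. Adding the first identity of \eqref{eq:round} around $F$ gives $\sum_l\beta_lJ_l=0$. Here $l$ ranges over the arcs leaving $\{x,y,z\}$, and $\beta_l=\av{xz,xy,l}$ at $x$, and cyclically at $y$ and $z$. Two consecutive such arcs lie on a common face, whose charge shows that their coefficients agree. So all $\beta_l$ equal one number $\beta(F)$. By the second identity of \eqref{eq:round}, $\mu_{xy}(yz)$ and $\mu_{xy}(zx)$ are positive multiples of $\beta(F)$. Thus $\beta(F)=0$ if and only if $F$ has charge $0$ in $\mu_{xy}$. By (F1), this holds when $F$ is odd.

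Suppose $\beta(F)=0$, and let $F'=xyt$ be an adjacent even face. A mark on $xy$ gives $F'$ charge $\pm1$, according to whether $xt$ immediately follows or precedes $xy$. This is decided by $[xy,xt,xz]$, which has average $0$. So $F'$ has charge $0$ in $\mu_{xy}$. By connectivity $\beta=0$ on $B$. Hence all $\mu_e$ agree, and (a) holds.

For $j,k\in E(B)$ we now have $\sum_{l\ne j,k}\av{j,k,l}J_l=0$. As above, all coefficients equal that of $J_j$, which is $0$. This is (b), and (c) follows from (b) and \eqref{eq:round}.
\end{proof*}

If $tt'\in E(B)$ lies on a face $tt'x\notin B$, then $\mu(tx)=\mu(t'x)$ by (a). We call this number the \emph{value} of $tt'$.

A \emph{pinch} is a free vertex $a$ adjacent to two non-free vertices $u,v$, where either $G$ is finite or $u,v$ have infinitely many common neighbors. Write $\Phi(a)$ for the flux of $uav$. A finitely supported assignment with zero charges has zero flux on $uav$. In the finite case this flux is a terminal charge, up to sign, and in the infinite case it equals the flux through a distant pinch. By Lemma~\ref{lem:paths}, the same holds for $J_e-\chi_e$. So $\Phi(a)$ changes only when $au$ or $av$ is flipped. In a round at $a$ it takes two values $d$ and $d-2$, where $\frac23\le d\le\frac43$. If $\Phi(a)$ has average $0$ over the marks of $\Omega$ on a third edge at $a$, then both values occur, and one of these marks has $|\Phi(a)|\ge1$.

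\begin{claim}\label{cl:pinch}
Let $a$ be a pinch, and let $uab$ and $vab'$ be faces. Let $B$ be a patch containing $b$ and $b'$ but not $a$, and let $\Omega$ be generated by a mark with $|\Phi(a)|\ge1$. Then $\mu(bu),\mu(ba)$ are not both zero, and neither are $\mu(b'v),\mu(b'a)$. If $\Phi(a)\ge1$ and both faces are odd, then $g(ubau)=-1$ for all marks of $\Omega$ on edges of $B$ at $b$, and $g(ab'va)=-1$ for those at $b'$.
\end{claim}
\begin{proof*}
The number $\Phi(a)$ is constant on $\Omega$. By symmetry assume $\Phi(a)\ge1$. Let $g$ be a mark on an edge of $B$ at $b$, and put $\zeta=g(ubau)$. The path $ubav$ has flux $\Phi(a)+\zeta$. By \eqref{eq:unique}, the edges $bu$ and $ba$ are not both tight, so $-2<\zeta<2-\Phi(a)\le1$. Thus $\zeta=-1$ if $uab$ is odd, and $\zeta=0$ if it is even. If $\mu(bu)=\mu(ba)=0$, averaging gives $-\zeta=\mu(ua)=\Phi(a)-\mu(av)\in[\frac13,\frac23]$, which is impossible. The argument at $b'$ is the same.
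\end{proof*}

\case{Case A.} $G$ is finite.

The faces with three free vertices form a disc $I$. Its boundary $Z$ is the cycle of free neighbors of $u,v,w$. The corners are pinches, and they divide $Z$ into three \emph{sides}.

\case{Case A-1.} All faces of $I$ are even.

By (F1), the edges of $I$ at a vertex of $Z$ are flipped consecutively, in their planar order or its reverse. At a corner the other two edges are therefore consecutive, so $\Phi=\pm\frac43$ in some state. Hence no path through free vertices between distinct outer vertices has integral flux.

Take a mark on an edge $xy$ of $Z$. In one of its states, the face of $I$ at $xy$ is tight. In the other, $xy$ is the middle arc of a tight walk of length three between outer vertices. Its flux is $2$, so it is closed. It therefore bounds the other face at $xy$, and this face is even. So $G$ is of type (E1), a contradiction.

\case{Case A-2.} Some face of $I$ is odd.

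Take $B=I$. The value is constant along each side. By Claim~\ref{cl:average}(c), the values of two sides have opposite signs or are both zero. There are three sides, so all values are zero. Thus at each corner $a$, both values of $\Phi(a)$ occur among the marks on any edge of $I$ at $a$. By \eqref{eq:unique}, neither is $\pm\frac43$. So the two external edges at $a$ are never consecutive in a round. By (F1), every corner lies on an odd face of $I$.

Suppose $I$ is a single face. Let $a$ be the corner adjacent to $u,v$, and $a'$ the corner adjacent to $u,w$. In each round at a corner, external edges alternate with edges of $I$. So the two states of a mark on $aa'$ contain tight walks of length three which together use $au,av,a'u,a'w$. Either one of them joins $v$ and $w$, or they join $u$ to both $v$ and $w$. In both cases the terminal face on $vw$ has integral charge. By symmetry all terminal charges are integers, and they are odd since $\frac23\le d\le\frac43$. So $G$ is of type (E2), a contradiction.

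Thus $I$ has several faces. A chord of $Z$ at a corner ends in the interior of the opposite side, so by planarity at most one corner has a chord. Choose two corners without chords. An odd face of $I$ at the third corner misses one of them, say $a$. The faces of $I$ not containing $a$ then form a disc $B$, which is a patch. Apply Claim~\ref{cl:pinch}, with $b,b'$ the neighbors of $a$ on $Z$.

Each boundary vertex of $B$ has one or two external edges, except that $b$ or $b'$ has three if it is a corner. Suppose both are corners. Then they are not adjacent, and both boundary paths of $B$ between them have interior vertices, each with one external edge. So all values are zero, and $\sum_lR_l\mu(l)=0$ at $b$ gives $\mu(bu)=0$. This contradicts Claim~\ref{cl:pinch}.

So at most one of $b,b'$ is a corner. By Claim~\ref{cl:average}(c), one zero value would spread around the whole boundary, again contradicting Claim~\ref{cl:pinch}. Hence no value is zero, and no vertex of $B$ has exactly one external edge. This means that $a$ has degree $4$, the side opposite $a$ is a single edge, and each side at $a$ has at most two edges.

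If both sides at $a$ have two edges, then the odd face of $I$ at $a$ contains no other corner. The same reasoning then applies to the other corner without chords, whose opposite side has two edges, a contradiction. So $Z$ has length $4$, and $B$ is a single face containing a corner of degree $4$. The external edges $l,m$ of this corner alternate with its edges $j,k$ in $B$. Thus $\av{j,l,m}=\av{j,l,k}=0$, giving a zero value. This contradiction completes Case A.

\medskip
From now on $G$ is infinite. We need two more claims.

\begin{claim}\label{cl:even}
\emph{(a)} Let $xyz$ be a face with $x,y$ free. If all faces at $x$ or $y$ not containing $z$ are even, then $xyz$ is even. \emph{(b)} Every free vertex lies on an odd face.
\end{claim}
\begin{proof*}
(a) By (F1), all rounds at $x$ and $y$ follow the planar order or its reverse. So in the two states of a mark on $xy$, each of the faces at $xy$ is tight once.

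(b) Suppose all faces at $x$ are even. As $G_n$ has no edge of type (R1), Lemma~\ref{lem:spoke} gives adjacent neighbors $y,y'$ of $x$ of degree $4$ such that $yy'$ lies in no induced $4$-cycle. By (a), both faces at $yy'$ are even. So $yy'$ is of type (R1), a contradiction.
\end{proof*}

\begin{claim}\label{cl:fan}
Let $u$ have degree at least $6$, with consecutive neighbors $a_1,\dots,a_7$, where $a_7=a_1$ if the degree is $6$. Assume that they, and their neighbors other than $u$, are free. Then the six faces $F_i=ua_ia_{i+1}$ are not all odd.
\end{claim}
\begin{proof*}
Suppose they are. For $k=2,3,4$, let $B_k$ consist of the faces at $a_{k+1}$ or $a_{k+2}$ which avoid $u,a_1,\dots,a_k$. We first make each $B_k$ a patch. This is needed only in the two situations where the claim is applied, so we assume one of them: either all faces of $G$ are odd, or $u$ has infinite degree and the hypothesis on free vertices holds for all $a_i$ with $i\ge1$. In the first, $B_k$ is already a patch. In the second, add to $B_k$ the faces at $a_{k+3}$ or $a_{k+4}$ which avoid $u$. It then contains an odd face, since otherwise Claim~\ref{cl:even}(a) would make all faces at $a_{k+3}$ even.

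Start with a mark on $a_3a_4$, and orient the plane so that $F_1$ has charge $1$. For $k=2,3$ in turn, apply Claim~\ref{cl:average} to $B_k$ and the current mark. The vertex $a_{k+2}$ has one external edge, so $\mu(a_{k+1}u)=0$. By Claim~\ref{cl:average}(c) and (F2), some mark on $a_{k+1}a_{k+2}$ gives $F_k$ charge $1$. Make it the current mark. The charges of the earlier faces have not changed.

Now use $B_4$, and consider the marks on $a_5a_6$. If one gave $F_4$ charge $1$, the hexagon $ua_1\dots a_5$ would have flux $\pm4$. All its edges would be tight, contradicting \eqref{eq:unique} at $a_5$. So $F_4$ always has charge $-1$, and $\mu(a_5u)\ne0$. Hence $a_6$ has two external edges, that is, $u$ has degree $6$. In the same way $F_6$ always has charge $-1$. By (F2) and Claim~\ref{cl:average}(c), $\mu(a_5u)$ and $\mu(a_6u)$ have opposite signs. But both equal the value of $a_5a_6$.
\end{proof*}

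We use Claim~\ref{cl:fan} only in the two situations named in its proof.

\case{Case B.} All vertices are free.

Suppose an odd face $F=xyz$ is adjacent to an even face $F'=xyt$. The neighbors of $\{x,y,z\}$ form a cycle. The faces which meet this cycle and avoid $x,y,z$ are connected in $H$. By Claim~\ref{cl:even}(b), they extend to a patch $B$ avoiding $x,y,z$. As in Case A-2, the cycle has three sides and all values are zero. By Claim~\ref{cl:average}(c) at $t$ and (F2), $F'$ is tight with both signs in states of $\Omega$. The charge of $F$ is constant on $\Omega$, contradicting (F3).

So all faces are odd, and by Claim~\ref{cl:fan} all degrees are at most $5$. Take a shortest path of length $4$. Each of its three interior vertices lies on at least two faces on each side, and on one side these three numbers sum to at most $7$. The neighbors on that side give a walk of length at most $3$ between the ends of the path, a contradiction.

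\case{Case C.} Some vertex $u$ has infinite degree, and there is no pinch.

By Lemma~\ref{lem:typical}(a), $u$ has consecutive free neighbors $a_1,a_2,\dots$ whose other neighbors are all free. Let $F_k=ua_ka_{k+1}$. Let $B_k$ consist of the faces at $a_{k+1},\dots,a_{k+4}$ which avoid $u$ and $a_k$. As in the proof of Claim~\ref{cl:fan}, $B_k$ is a patch and $\mu(a_{k+1}u)=0$. So if $F_k$ is even, it is tight with both signs in states of $\Omega$. By (F3), no path of even faces then leads from $F_k$ to a face adjacent to an odd face disjoint from $V(B_k)$.

In particular, if $F_k$ is even, so is $F_{k-1}$. By Claim~\ref{cl:fan} infinitely many $F_k$ are even, and hence all are. Fix $k$, and take $i$ so large that no face at $a_i$ meets $V(B_k)$. Follow $F_k,\dots,F_i$, and then turn around $a_i$ until an odd face is met, which happens by Claim~\ref{cl:even}(b). This is a path of the excluded kind.

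\case{Case D.} Two vertices $u,v$ have infinitely many common neighbors.

Let $a,a'$ be consecutive pinches around $u$. If they are not adjacent, the quadrilateral $uava'$ contains a path $ab_1\dots b_ma'$ of neighbors of $u$ and a path $ab_1'\dots b'_{m'}a'$ of neighbors of $v$, with $m,m'\ge1$. Let $I$ be the set of faces between these paths. We exclude this in Cases D-1 and D-2.

\case{Case D-1.} All faces of $I$ are even.

By Claim~\ref{cl:even}(b), $I$ has no interior vertex. So it is a triangulated polygon and has no induced $4$-cycle. If $m\ge2$, then $ub_1b_2$ is even by Claim~\ref{cl:even}(a), and $b_1b_2$ is of type (R1). The same applies if $m'\ge2$. If $m=m'=1$, then $b_1b_1'$ is of type (R1), as $u$ and $v$ are not adjacent in $G_n$. Each case is a contradiction.

\case{Case D-2.} Some face of $I$ is odd.

Take a patch in $I$ containing all faces of $I$ which meet its boundary. Each $b_i$ and $b_i'$ has one external edge, so $\mu$ vanishes on $au,av,a'u,a'v$. This provides marks with $|\Phi(a)|\ge1$ and marks with $|\Phi(a')|\ge1$.

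No face contains both $a$ and $a'$, so we may assume that an odd face of $I$ avoids $a$. Take a patch $B\subseteq I$ avoiding $a$, which contains every face of $I$ that avoids $a$ and meets a neighbor of $u$, $a$ or $v$. Apply Claim~\ref{cl:pinch} with $b=b_1$ and $b'=b'_1$, assuming by symmetry that $\Phi(a)\ge1$. The vertices $b,b'$ have two external edges each, so $\mu$ is nonzero on all four. A vertex $b_2$, a vertex $b_2'$, or a further neighbor of $a$ in $I$ would have one external edge and would force one of these to be zero. Hence $I$ consists of the faces $abb'$ and $a'bb'$, and $B$ is the odd face $a'bb'$.

Suppose a face adjacent to $a'bb'$ is even, say one containing $b$. By (F1), an external edge $l$ at $b$ is consecutive in every round to an edge $k$ of $B$. If $j\in E(B)$ and $l'$ are the other edges at $b$, then $\av{j,l,l'}=\av{j,k,l'}=0$. So $\mu(l)=0$, a contradiction. In particular $abb'$ is odd. We may therefore exchange the roles of $a$ and $a'$, and conclude that $uab$ and $vab'$ are odd. Now Claim~\ref{cl:pinch}, (F2) and Claim~\ref{cl:average}(c) give $\mu(ba)<0<\mu(b'a)$. But both equal the value of $bb'$.

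\case{Case D-3.} All consecutive pinches are adjacent.

Modulo $2$, both $\Phi(a)$ and $\Phi(a')$ lie in $[\frac23,\frac43]$. So their difference is not an odd integer, and the faces $uaa'$ and $vaa'$ have the same parity. They are odd, since otherwise $aa'$ is of type (R1). This holds along an infinite path of pinches, so $G_n$ contains (R2) for large $n$.

This last contradiction proves Lemma~\ref{lem:repair}.

\section{Questions and Remarks}

\subsection{The exact value}

Together with \cite{WZ}, Theorem~\ref{thm:main} gives $5\le\chi_c(\mathcal{SP})<6$. We have not determined the value. The conclusion of the theorem fails for $q=1$ by \cite{KN}, and the case $q=2$ would give $\chi_c(\mathcal{SP})=5$.

\begin{problem}
Is every signed planar simple graph $(10,2)$-colorable?
\end{problem}

Since $\gamma$ comes from a limit argument, even an explicit admissible value of $q$ remains to be found.

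\subsection{Precolored triangles}

The hypothesis in Theorem~\ref{thm:extend} that the outer triangle is not flat cannot be dropped. The mini-gadget of \cite{NWZ} is an octahedron in which three equal outer colors extend to no circular $r$-coloring with $r<6$. It is a piece of type (E2). So for large $q$ the flat colorings are, up to switching, exactly the colorings of a triangle from $\mathbb Z_{6q-2}$ that a planar filling can forbid.

\end{document}
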